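\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of a Liouville type theorem]{A short proof of the Liouville type theorem of Guo, Hang and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Guo--Hang--Wang theorem on positive harmonic functions with a nonlinear boundary condition on compact manifolds with nonnegative sectional curvature and strictly convex boundary. The proof rests on the fact that the tensor $u^{-q}du\otimes du$ has nonnegative double divergence. It involves no choice of parameters and no smoothing of the distance function, and the endpoint cases need no separate treatment.
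\end{abstract}
\maketitle

\section{Introduction\label{sec1}}

Bidaut-V\'{e}ron and V\'{e}ron \cite{BVV} showed that on a closed manifold with a suitable positive lower bound on the Ricci curvature, the subcritical equation $-\Delta u+\lambda u=u^{q}$ has no nonconstant positive solution. This paper concerns the analogous problem in which both the nonlinearity and the positive curvature sit on the boundary.

Throughout, $(M^{n},g)$ is a smooth compact connected Riemannian manifold of dimension $n\geq2$ with nonempty boundary $\Sigma$. We write $\nu$ for the outer unit normal and $\Pi(X,Y)=\langle\nabla_{X}\nu,Y\rangle$ for the second fundamental form. Given $\lambda>0$ and $q>1$, consider positive solutions $u\in C^{\infty}(M)$ of
\begin{equation}
\begin{array}{ccc}
\Delta u=0 & \text{on} & M,\\
\frac{\partial u}{\partial\nu}+\lambda u=u^{q} & \text{on} & \Sigma.
\end{array}
\label{Eq}
\end{equation}
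Wang \cite{W2} conjectured that if $Ric\geq0$, $\Pi\geq1$, $q\leq\frac{n}{n-2}$ and $\lambda\leq\frac{1}{q-1}$, then $u$ is constant, apart from an explicit family on the unit ball at the critical exponent. Guo, Hang and Wang obtained the following result in this direction.

\begin{theorem}[\cite{GHW}]\label{T1}
Suppose that $M$ has nonnegative sectional curvature and $\Pi\geq1$. If
\[
2\leq n\leq8,\qquad 1<q\leq\frac{4n}{5n-9},\qquad 0<\lambda\leq\frac{1}{q-1},
\]
then every positive solution of \eqref{Eq} is constant.
\end{theorem}

The conjecture has since been proved on the ball by Gu and Li \cite{GL}. Cai \cite{Cai} gave another proof of that case and treated $Ric\geq0$ for smaller $\lambda$. In general the conjecture is false for $n\geq3$: Jiang and Sun \cite{JS} found counterexamples even among convex Euclidean domains, with $q$ close to $\frac{n}{n-2}$.

The only earlier proof of Theorem \ref{T1} that we know is the original one. It substitutes $u=v^{-a}$, combines the weighted Reilly formula of \cite{QX} with a Pohozaev identity, both carrying a factor $v^{b}$, and then selects $a$ and $b$. The weight, due to Xia and Xiong \cite{XX}, is $\rho-\rho^{2}/2$ with $\rho=d(\cdot,\Sigma)$, and it has to be smoothed across the cut locus by the method of Greene and Wu \cite{GW}. The endpoint $q=\frac{4n}{5n-9}$, $\lambda=\frac{1}{q-1}$ takes two more arguments, one for $n\neq3$ and one for $n=3$.

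The proof given here works directly with the tensor
\[
T=u^{-q}\,du\otimes du.
\]
The boundary condition gives $\int_{\Sigma}T(\nu,\nu)=\lambda(q-1)\int_{M}\tr T$, and Bochner's formula gives $\dv\dv T\geq0$. On the other hand, we show that every nonnegative tensor with nonnegative double divergence satisfies $\int_{\Sigma}T(\nu,\nu)\geq\int_{M}\tr T$, strictly unless $\dv\dv T\equiv0$. Hence $\dv\dv T\equiv0$. This determines the Hessian of $u$, and evaluating it on $\Sigma$ finishes all cases at once.

Several ingredients come from earlier work. Up to a constant factor, $T$ equals $v^{b}dv\otimes dv$ for the parameters finally chosen in \cite{GHW}. For $T=du\otimes du$ the integral inequality is due to Xia and Xiong \cite{XX}, and on intersections of Euclidean balls this case is obtained by direct integration by parts in \cite[Section 2]{JS}. What is new here is the formulation by the double divergence, the concluding argument on $\Sigma$, and the choice of weight. Our weight solves a linear Dirichlet problem built from $T$, so it is smooth from the start, and a function of Xia--Xiong type serves only as a barrier.

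In dimension two the upper bound on $q$ can be removed.

\begin{theorem}[\cite{GHW}]\label{T2}
Suppose that $M$ is a surface with Gaussian curvature $K\geq0$ whose boundary has geodesic curvature $\kappa\geq1$. If $q>1$ and $0<\lambda\leq\frac{1}{q-1}$, then every positive solution of \eqref{Eq} is constant.
\end{theorem}

Section \ref{sec2} contains the two facts about the double divergence, and Theorem \ref{T1} is deduced from them in Section \ref{sec3}. These sections take for granted only Bochner's formula, the variation formulas for arc length, and basic linear elliptic theory. For completeness, Section \ref{sec4} proves Theorem \ref{T2} by a condensed form of the argument in \cite{GHW}. In Section \ref{sec5} we record some by-products and explain the exponent $\frac{4n}{5n-9}$.

\section{Some facts about the double divergence\label{sec2}}

For a symmetric $2$-tensor $T$ we write, in an orthonormal frame, $(\dv T)_{i}=T_{ij,j}$ and $\dv\dv T=T_{ij,ji}$.

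\begin{proposition}\label{P1}
Let $u$ be a positive harmonic function and $q\in\mathbb{R}$. Set
\[
T=u^{-q}\,du\otimes du,\qquad E=D^{2}u-\frac{3q}{2u}\Big(du\otimes du-\frac{|\nabla u|^{2}}{n}g\Big).
\]
Then
\begin{equation}
u^{q}\dv\dv T=|E|^{2}+Ric(\nabla u,\nabla u)+\frac{q\,[4n-(5n-9)q]}{4n}\,\frac{|\nabla u|^{4}}{u^{2}}.\label{dd}
\end{equation}
\end{proposition}

\begin{proof}
Since $\Delta u=0$, we have $\dv T=\frac12u^{-q}\nabla|\nabla u|^{2}-qu^{-q-1}|\nabla u|^{2}\nabla u$. A second divergence and Bochner's formula give
\[
u^{q}\dv\dv T=|D^{2}u|^{2}+Ric(\nabla u,\nabla u)-\frac{3q}{u}D^{2}u(\nabla u,\nabla u)+q(q+1)\frac{|\nabla u|^{4}}{u^{2}}.
\]
As $D^{2}u$ is trace free,
\[
|E|^{2}=|D^{2}u|^{2}-\frac{3q}{u}D^{2}u(\nabla u,\nabla u)+\frac{9(n-1)q^{2}}{4n}\,\frac{|\nabla u|^{4}}{u^{2}}.
\]
The difference of these two identities is \eqref{dd}.
\end{proof}

Fix once and for all a smooth function $\eta$ which vanishes on $\Sigma$ and is positive in the interior of $M$. After multiplying it by a small constant we may assume $D^{2}\eta\geq-g$.

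\begin{proposition}\label{P2}
Suppose that $M$ has nonnegative sectional curvature and $\Pi\geq1$. If $T$ is a smooth symmetric $2$-tensor with $T\geq0$ and $\dv\dv T\geq0$, then
\begin{equation}
\int_{M}\tr T+\int_{M}\eta\,\dv\dv T\leq\int_{\Sigma}T(\nu,\nu).\label{ti}
\end{equation}
\end{proposition}

\begin{proof}
Replacing $T$ by $T+\varepsilon g$, which has the same divergence, and letting $\varepsilon\downarrow0$ in \eqref{ti}, we may assume that $T$ is positive definite. Then $\langle T,D^{2}\cdot\rangle$ is an elliptic operator without zeroth order term, so the Dirichlet problem
\begin{equation}
\langle T,D^{2}w\rangle=-\tr T\ \text{ on }M,\qquad w=0\ \text{ on }\Sigma\label{dp}
\end{equation}
has a solution $w\in C^{\infty}(M)$ (see \cite[Chapter 6]{GT}). We claim that
\begin{equation}
\eta\leq w\leq\rho,\qquad\text{where }\rho=d(\cdot,\Sigma).\label{wb}
\end{equation}
Granting this, we have $-\frac{\partial w}{\partial\nu}\leq1$ on $\Sigma$. The divergence theorem for the vector field $w\dv T-T(\nabla w,\cdot)$ reads
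\begin{equation}
\int_{M}\tr T+\int_{M}w\,\dv\dv T=-\int_{\Sigma}\frac{\partial w}{\partial\nu}\,T(\nu,\nu),\label{ibp}
\end{equation}
and \eqref{ti} follows.

The lower bound in \eqref{wb} follows from the maximum principle, because $\langle T,D^{2}(w-\eta)\rangle\leq0$. For the upper bound we use the second variation argument behind the Hessian comparison theorem (cf.\ \cite{K}), at a single point as in Calabi's trick \cite{Cal}.

Let $x$ be an interior point, $\ell=\rho(x)$, and let $\gamma:[0,\ell]\rightarrow M$ be a shortest unit speed geodesic from $\Sigma$ to $x$, so that $\gamma'(0)=-\nu$. Any vector field $V$ along $\gamma$ with $V(0)$ tangent to $\Sigma$ is the variation field of a family of curves joining $\Sigma$ to $\exp_{x}(sV(\ell))$. Their lengths satisfy $L(s)\geq\rho(\exp_{x}(sV(\ell)))$ and $L(0)=\ell$. By the variation formulas and the two curvature assumptions,
\begin{equation}
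L'(0)=\langle V(\ell),\gamma'(\ell)\rangle,\qquad L''(0)\leq\int_{0}^{\ell}|\nabla_{\gamma'}V^{\perp}|^{2}\,dt-|V(0)|^{2},\label{sv}
\end{equation}
where $V^{\perp}$ is the component normal to $\gamma$. First take $V=(\ell-t)e$, with $e$ a parallel unit field normal to $\gamma$. Then $L$ has a minimum at $0$, so $0\leq\ell-\ell^{2}$. Hence $\rho\leq1$ on $M$.

Now fix $r>1$ and let $h(t)=rt-t^{2}/2$, which is increasing on $[0,r]$. Suppose that $w-rh(\rho)$ attains its maximum at an interior point $x$. Write a given $\xi\in T_{x}M$ as $a\gamma'(\ell)+e(\ell)$, with $e$ parallel and normal to $\gamma$, and take
\[
V=\frac{at}{\ell}\,\gamma'+\frac{r-t}{r-\ell}\,e.
\]
By \eqref{sv}, $L'(0)=a$ and $L''(0)\leq\frac{\ell-r^{2}}{(r-\ell)^{2}}|e|^{2}\leq-\frac{|e|^{2}}{r-\ell}$. Thus
\[
(h\circ L)''(0)=(r-\ell)L''(0)-a^{2}\leq-|\xi|^{2}.
\]
For small $s$ we have $\rho(\exp_{x}(s\xi))\leq L(s)<r$, so the smooth function $w(\exp_{x}(s\xi))-rh(L(s))$ has a local maximum at $s=0$. Therefore $D^{2}w\leq-rg$ at $x$. This gives $\langle T,D^{2}w\rangle\leq-r\tr T$, contrary to \eqref{dp}. So the maximum is attained on $\Sigma$, and $w\leq rh(\rho)\leq r^{2}\rho$. Letting $r\downarrow1$ proves \eqref{wb}.
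\end{proof}

\section{The proof of Theorem \ref{T1}\label{sec3}}

Let $u$ be a positive solution of \eqref{Eq}, and let $T$ and $E$ be as in Proposition \ref{P1}. Put
\[
f=u|_{\Sigma},\qquad\chi=\frac{\partial u}{\partial\nu}=f^{q}-\lambda f,\qquad\mu=\lambda(q-1)\leq1.
\]
By the boundary condition and Green's formula,
\begin{equation}
\int_{\Sigma}T(\nu,\nu)=\int_{\Sigma}(1-\lambda u^{1-q})\frac{\partial u}{\partial\nu}=\int_{M}\mu\,u^{-q}|\nabla u|^{2}\leq\int_{M}\tr T.\label{green}
\end{equation}
Since $q\leq\frac{4n}{5n-9}$, Proposition \ref{P1} gives $\dv\dv T\geq u^{-q}|E|^{2}$. Proposition \ref{P2} and \eqref{green} then give $\int_{M}\eta\,u^{-q}|E|^{2}\leq0$. Hence $E=0$ in the interior, and by continuity also on $\Sigma$.

For $X$ tangent to $\Sigma$ we have the standard formulas
\begin{equation}
\begin{aligned}
D^{2}u(X,\nu)&=X\chi-\Pi(X,\nabla f),\\
D^{2}u(X,X)&=D_{\Sigma}^{2}f(X,X)+\chi\,\Pi(X,X),
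\end{aligned}\label{bf}
\end{equation}
and differentiating the boundary condition gives
\begin{equation}
X\chi=\Big(\mu+\frac{q\chi}{f}\Big)Xf.\label{dchi}
\end{equation}
Therefore
\[
0=E(\nabla f,\nu)=\Big(\mu-\frac{q\chi}{2f}\Big)|\nabla f|^{2}-\Pi(\nabla f,\nabla f)\leq-\frac{q\chi}{2f}|\nabla f|^{2}.
\]
So $\nabla f$, and with it $D_{\Sigma}^{2}f$, vanishes on the open subset $\{\chi>0\}$ of $\Sigma$. At a point of this set, a unit vector $X$ tangent to $\Sigma$ would satisfy
\[
0=E(X,X)=\chi\,\Pi(X,X)+\frac{3q\chi^{2}}{2nf}>0.
\]
Hence $\chi\leq0$ everywhere. It follows that $\int_{M}|\nabla u|^{2}=\int_{\Sigma}f\chi\leq0$, and $u$ is constant.\qed

\section{Large exponents in dimension 2\label{sec4}}

When $n=2$, Theorem \ref{T1} covers $1<q\leq8$, so in proving Theorem \ref{T2} we may assume $q\geq2$. The argument is the one in \cite[Section 4]{GHW}, which builds on \cite{P,E,W1}. We only observe that the auxiliary function used there is a constant multiple of
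\[
\phi=\tr T=u^{-q}|\nabla u|^{2},
\]
so that no change of variable is needed.

Suppose that $u$ is not constant. In dimension two a trace free Hessian satisfies $2|D^{2}u(\nabla u,\cdot)|^{2}=|D^{2}u|^{2}|\nabla u|^{2}$. Hence, wherever $\nabla u\neq0$, Bochner's formula gives
\[
\Delta\log\phi=2K+q\,\frac{|\nabla u|^{2}}{u^{2}}>0.
\]
Thus $\phi$ attains its maximum only on $\Sigma$. At a maximum point $p$ we have $\frac{\partial\phi}{\partial\nu}>0$ by Hopf's lemma.

Keep the notation $f,\chi,\mu$, let primes denote arc length derivatives along $\Sigma$, and set
\[
B=\mu+\frac{q\chi}{2f}=\frac{q}{2}f^{q-1}+\Big(\frac{q}{2}-1\Big)\lambda>0,\qquad Z=f''+B\chi-\frac{q}{2f}(f')^{2}.
\]
By \eqref{bf} and $\Delta u=0$ we have $D^{2}u(\nu,\nu)=-f''-\kappa\chi$. Using \eqref{bf}, \eqref{dchi} and $|\nabla u|^{2}=(f')^{2}+\chi^{2}$, we find
\begin{align*}
\tfrac12f^{q}\phi' & =f'f''+\chi\chi'-\frac{qf'}{2f}|\nabla u|^{2}=f'Z,\\
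\tfrac12f^{q}\frac{\partial\phi}{\partial\nu} & =f'(\chi'-\kappa f')-\chi(f''+\kappa\chi)-\frac{q\chi}{2f}|\nabla u|^{2}=(\mu-\kappa)|\nabla u|^{2}-\chi Z.
\end{align*}
As $\mu\leq\kappa$, the second identity gives $\chi Z<0$ at $p$. In particular $Z(p)\neq0$, so the first identity gives $f'(p)=0$, and then $\phi''(p)\leq0$ gives $f''Z\leq0$ at $p$. Consequently
\[
Z^{2}=f''Z+B\chi Z<0\quad\text{at }p.
\]
This contradiction proves Theorem \ref{T2}.\qed

\section{Further remarks\label{sec5}}

Propositions \ref{P1} and \ref{P2} involve neither the boundary condition nor the bound $n\leq8$. Together they give an inequality for arbitrary positive harmonic functions.

\begin{corollary}\label{C1}
Suppose that $M$ has nonnegative sectional curvature and $\Pi\geq1$, and let $0\leq q\leq\frac{4n}{5n-9}$. Then every positive harmonic function $u\in C^{\infty}(M)$ satisfies
\begin{equation}
\int_{M}u^{-q}|\nabla u|^{2}\leq\int_{\Sigma}u^{-q}\Big(\frac{\partial u}{\partial\nu}\Big)^{2}.\label{hi}
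\end{equation}
\end{corollary}

For $q=0$ positivity is irrelevant, since one may add a constant to $u$. Applying \eqref{hi} to a Steklov eigenfunction then recovers the bound $\sigma_{1}\geq1$ of \cite{XX}. This bound can fail when only $Ric\geq0$ is assumed \cite{SWW,GH}, so sectional curvature cannot be replaced by Ricci curvature in Proposition \ref{P2}.

The exponent $\frac{4n}{5n-9}$ is the exact threshold for \eqref{hi}.

\begin{proposition}
If $q>\frac{4n}{5n-9}$, then \eqref{hi} fails for some positive harmonic function on the closed unit ball of $\mathbb{R}^{n}$.
\end{proposition}

\begin{proof}
On the ball, $w=(1-|x|^{2})/2$ solves \eqref{dp} for every $T$, and $\frac{\partial w}{\partial\nu}=-1$. By \eqref{ibp} it suffices to find $u$ with $\dv\dv T<0$. For small $t>0$ the function
\[
u=1+tx_{1}+\frac{3q}{4}t^{2}\Big(x_{1}^{2}-\frac{|x|^{2}}{n}\Big)
\]
is positive and harmonic, with $E=O(t^{3})$ and $u^{-2}|\nabla u|^{4}=t^{4}+O(t^{5})$ uniformly on the ball. So the last term of \eqref{dd}, which is negative, dominates.
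\end{proof}

This shows the limit of the method. It does not show that the range of $q$ in Theorem \ref{T1} is optimal.

Finally, the proof in Section \ref{sec3} uses very little about the nonlinearity.

\begin{corollary}
Suppose that $M$ has nonnegative sectional curvature and $\Pi\geq1$. Let $F\in C^{1}(0,\infty)$, and assume that for some $0<q\leq\frac{4n}{5n-9}$,
\[
F'(t)-\frac{qF(t)}{t}\leq1\quad\text{for all }t>0.
\]
Then every positive harmonic function $u\in C^{\infty}(M)$ with $\frac{\partial u}{\partial\nu}=F(u)$ on $\Sigma$ is constant.
\end{corollary}

\begin{proof}
Replace the constant $\mu$ by the function $F'(u)-qF(u)/u\leq1$, and $1-\lambda u^{1-q}$ by $u^{-q}F(u)$. Then \eqref{green} and \eqref{dchi} still hold, and these are the only places in Section \ref{sec3} where the boundary condition is used.
\end{proof}

\end{document}
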